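\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The spectral set conjecture for almost all sets]{The spectral set conjecture holds for almost all sets of integer points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42C15, 05B45, 05A16}
\keywords{Fuglede conjecture, spectral set, tile, weak tiling, entropy}

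\begin{abstract}
The Fuglede conjecture states that a set is spectral exactly when it tiles by translations. It is false in general. We show that it is true, in both directions, for all but an exponentially small proportion of the sets concerned. For large $n$, and in an interval of any length, at most a proportion $0.9^n$ of the $n$-element spectral sets of integers fail to tile, and at most the same proportion of the tiles fail to be spectral. We prove results of the same kind in all finite abelian groups of bounded rank and, in every dimension $d$, for subsets of any fixed small density in a large ball of $\bz^d$. In each case almost all spectral sets and almost all tiles are fundamental domains of subgroups. We also obtain an asymptotic formula, with explicit constants, for the number of spectral subsets of an interval.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

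A bounded measurable set $\Omega\subset\br^d$ of positive measure is {\it spectral} when $L^2(\Omega)$ has an orthogonal basis consisting of exponentials $e^{2\pi i\langle\lambda,x\rangle}$. It is a {\it tile} when $\br^d$ can be partitioned, up to a null set, into translates of $\Omega$. Fundamental domains of lattices have both properties, and Fuglede \cite{Fug74} expected the two properties to coincide always.

\begin{conjecture}[Fuglede, 1974]
The spectral sets in $\br^d$ are exactly the tiles.
\end{conjecture}

Tao \cite{Tao04} found a spectral set in $\br^5$ which does not tile. Both implications were then refuted for $d\geq3$ \cite{KM06a,KM06b,FMM06}, and recently for $d=2$ by Zhang \cite{Zha26}. These examples are finite unions of unit cubes built from subsets of finite abelian groups.

On the line, Dutkay and Lai \cite{DL14} reduced the conjecture to finite sets of integers, assuming that spectra can be taken rational. Fu and Song \cite{FS26} have since proved rationality. A proof of the Coven--Meyerowitz conjecture is presented in \cite{Pra26}, and by \cite{Lab02,DL14} it implies that tiles of the line are spectral. Spectral sets are known to tile in cyclic groups of square-free order \cite{TZ26} and of order $p^aq^b$ \cite{SW26,FK26}.

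\medskip

In this paper we ask how large the overlap of the two classes is. We show that almost every member of either class belongs to the other, even in the dimensions where the conjecture is known to fail.

\begin{definition}
Let $G$ be $\bz^d$ or a finite abelian group, and let $A\subset G$ be finite and nonempty. We call $A$ {\it spectral} if $\ell^2(A)$ has an orthogonal basis of characters of $G$. We call it a {\it tile} if $A\oplus T=G$ for some $T\subset G$, and a {\it lattice tile} if $T$ can be taken to be a subgroup. We call $A$ {\it exceptional} if it is spectral or a tile, but is not a lattice tile.
\end{definition}

Lattice tiles are spectral, so every counterexample to either direction of the conjecture in $G$ is exceptional. For $A\subset\bz^d$, the set $A+[0,1)^d$ is spectral, or a tile, in $\br^d$ exactly when $A$ has the same property in $\bz^d$ (see \cite{KM06a,DL14}). Our results on $\bz^d$ are therefore also results on unions of unit cubes in $\br^d$.

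The $n$-element lattice tiles of $\bz$ are the complete residue systems modulo $n$. If $D=qn+r$ with $0\leq r<n$, the number of them in $\{0,\dots,D-1\}$ is
$$
\mathcal R(n,D)=q^{\,n-r}(q+1)^r .
$$

\begin{theorem}\label{thZ}
There is an absolute constant $n_0$ such that, for all $n\geq n_0$ and all $D\geq n$, the set $\{0,\dots,D-1\}$ has at most $0.9^n\,\mathcal R(n,D)$ exceptional subsets with $n$ elements.
\end{theorem}

There is no condition on the prime factors of $n$ and no upper bound on $D$. Complete residue systems satisfy the conditions (T1) and (T2) of Coven and Meyerowitz \cite{CM99}. So the question in \cite{DL14}, whether spectral sets satisfy these conditions, has a positive answer for all but an exponentially small proportion of them. Summing over $n$, we can count spectral sets.

\begin{corollary}\label{corZ}
Let $D=3q+r$ with $r\in\{0,1,2\}$. The number of spectral subsets of $\{0,\dots,D-1\}$ is $(C_r+O(e^{-cD}))\,3^q$, where $c>0$ is absolute and
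$$
C_0=\frac{217}{17},\qquad C_1=\frac{312}{17},\qquad C_2=\frac{450}{17}.
$$
\end{corollary}

The next theorem holds in every dimension. It assumes nothing about rationality of spectra or periodicity of tilings. Write $B_R=\{x\in\bz^d:|x|\leq R\}$, with the Euclidean norm.

\begin{theorem}\label{thZd}
For every $d\geq1$ there are $K_0,c>0$ with the following property. Let $K_1\geq K_0$, let $R$ be sufficiently large in terms of $d$ and $K_1$, and suppose that $K=|B_R|/n$ lies in $[K_0,K_1]$. Then, among the $n$-element subsets of $B_R$, the number of exceptional sets is at most $e^{-cn/K}$ times the number of lattice tiles.
\end{theorem}

Finally we treat the finite groups from which the counterexamples come. If $n$ divides $|G|$, a single subgroup of index $n$ already gives $(|G|/n)^n$ lattice tiles with $n$ elements.

\begin{theorem}\label{thG}
Let $G$ be a finite abelian group, let $n\leq|G|$, and put $K=|G|/n$.

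\vspace{0.2cm}

(i) If $G$ is generated by $d$ elements and $n\geq n_0(d)$, then $G$ has at most $0.8^nK^n$ exceptional subsets with $n$ elements.

\vspace{0.2cm}

(ii) If $K\leq K_1$ and $n\geq n_0(K_1)$, then, whatever its rank, $G$ has at most $e^{-n/(8K)}K^n$ exceptional subsets with $n$ elements.
\end{theorem}

\begin{remark}\label{remsharp}
The decay in Theorems \ref{thZ} and \ref{thG}(i) cannot be faster than exponential. Let $n=2m$ and $2n\mid D$. In each residue class modulo $m$, choose two points of $\{0,\dots,D-1\}$ whose difference is $2m$ modulo $4m$. This gives $2^{-n/2}\mathcal R(n,D)$ sets. Each tiles with $\{0,m\}+4m\bz$, and none is a lattice tile. The same construction works in $\bz_D$.
\end{remark}

These results are statistical. They do not decide whether {\it every} spectral set on the line is a tile, and we do not settle that question.

\medskip

The closest earlier result that we know is due to Benjamini, Kozma and Tzalik \cite{BKT}, who showed that a cube in $\bz^d$ with $V$ points contains $3^{V/3+o(V)}$ tiles. See also \cite{ETP26} on tiling probabilities. Kolountzakis and {\L}aba \cite{KL04} showed that there are no exceptional sets at all when $D<3n/2$.

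Our proofs treat spectral sets and tiles together, using the weak tilings of Lev and Matolcsi \cite{LM22} in the positive definite form of \cite{KMMS24}. Weak tiling does not imply tiling, even in cyclic groups \cite{FK26}, but it is enough for counting. It makes $A$ an independent set in a translation invariant graph. When $A$ is not a lattice tile, many points have two neighbors in $A$, and an entropy argument in the style of Radhakrishnan \cite{Rad97} turns this into an exponential saving.

The difficulty is that the graph depends on $A$. On $\bz^d$ we replace it by a subgraph with a short description, in the spirit of Kleitman and Winston \cite{KW82}. For sparse sets in $\bz$ or in a finite group we describe the graph by Fourier zeros of $A$, and we discard the sets with too many zeros by an estimate of Hal\'asz type \cite{Hal77}.

\medskip

Two questions are left open by our arguments.

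{\bf (Q1).} Does the analogue of Theorem \ref{thZ} hold in $\bz^d$ for arbitrarily sparse sets?

\medskip

{\bf (Q2).} Can $0.8$ in Theorem \ref{thG}(i) be replaced by $2^{-1/2}+o(1)$?

\medskip

Section 2 contains the quoted results and the basic properties of weak tilings. In Section 3 we prove the entropy estimate and Theorem \ref{thG}(ii). Theorems \ref{thZ} and \ref{thG}(i) and Corollary \ref{corZ} are proved in Section 4, and Theorem \ref{thZd} in Section 5.

\section{Preliminaries}

The following known results are needed only for Theorem \ref{thZ} and its corollary.

\begin{theorem}\label{thknown}
Let $A\subset\bz$ have $n$ elements.

\vspace{0.2cm}

(i) \cite{New77} If $A\oplus T=\bz$, then $T$ is periodic.

\vspace{0.2cm}

(ii) \cite[Theorem 1.2]{FS26}, \cite[Section 7.3]{LS26} If $0\in\Lambda\subset\br$ and $\{e^{2\pi i\lambda x}\}_{\lambda\in\Lambda}$ is an orthogonal basis of $\ell^2(A)$, then $\Lambda\subset\bq$.

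\vspace{0.2cm}

(iii) \cite[Theorem 1]{KL04} If $A$ is spectral or a tile, and $A\subset\{0,\dots,D-1\}$ with $D<3n/2$, then $A\oplus n\bz=\bz$.
\end{theorem}

Part (iii) is proved in \cite{KL04} for measurable subsets of the line, and we have applied it to $A+[0,1)$. From now on $G$ is $\bz^d$ or a finite abelian group.

\begin{definition}
A {\it weak complement} of a finite set $A\subset G$ is a positive definite function $h:G\to[0,\infty)$ such that $h(0)=1$ and
\begin{equation}\label{eqweak}
\sum_{a\in A}h(x-a)=1\qquad(x\in G).
\end{equation}
\end{definition}

The next lemma is essentially in \cite{LM22,KMMS24}. We include the short proof.

\begin{lemma}\label{lemweak}
Every spectral set and every tile in $G$ has a weak complement. If $G=\bz$, the weak complement can be chosen periodic.
\end{lemma}

\begin{proof}
Let $|A|=n$ and let $\Lambda$ be a set of characters forming an orthogonal basis of $\ell^2(A)$. Put $u_x=n^{-1/2}(\lambda(x))_{\lambda\in\Lambda}$. These are unit vectors, and $\{u_a\}_{a\in A}$ is an orthonormal basis of $\bc^\Lambda$. The function $h(x)=n^{-2}|\sum_\lambda\lambda(x)|^2$ is positive definite, and $h(x-a)=|\langle u_x,u_a\rangle|^2$. So \eqref{eqweak} is Parseval's identity.

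Now let $A\oplus T=G$. For finite $G$ take $h(x)=|T\cap(T-x)|/|T|$. For $G=\bz^d$ put $T_k=T\cap[-k,k]^d$, and let $h$ be a pointwise subsequential limit of the positive definite functions $|T_k\cap(T_k-x)|/|T_k|$. For every $t\in T$ and $x\in G$ there is exactly one $a\in A$ with $t+x-a\in T$. Since $T$ has positive density, the points near the boundary of the cube are negligible, and \eqref{eqweak} follows.

On $\bz$, both functions are periodic by Theorem \ref{thknown}(i) and (ii).
\end{proof}

\begin{lemma}\label{lemL}
Let $h$ be a weak complement of $A$, let $|A|=n$, and put $L=\{y\in G:h(y)=1\}$.

\vspace{0.2cm}

(i) The function $h$ is even and vanishes on $(A-A)\setminus\{0\}$. The set $L$ is a subgroup, $h$ is $L$-periodic, and the points of $A$ lie in distinct cosets of $L$.

\vspace{0.2cm}

(ii) If $x\notin A+L$, then $h(x-a)>0$ for at least two points $a\in A$, and $0<h(x-a)\leq\frac12$ for at least one. Whenever $h(x-a)>0$ for such an $x$, we have $x-a\notin A-A+L$.

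\vspace{0.2cm}

(iii) If $A$ is not a lattice tile, then $A+L\neq G$ and $[G:L]\geq2n$.
\end{lemma}

\begin{proof}
(i) A real positive definite function is even. Taking $x\in A$ in \eqref{eqweak} gives the vanishing. By Bochner's theorem, $h(y)=\int\chi(y)\,d\nu(\chi)$ for a probability measure $\nu$ on $\widehat G$. Hence $y\in L$ if and only if $\chi(y)=1$ for $\nu$-almost every $\chi$. The other assertions follow.

(ii) If $x\notin A+L$, no term in \eqref{eqweak} equals $1$, which gives the first statement. Suppose $h(x-a)>0$ and $x-a\in a_1-a_2+L$ with $a_1,a_2\in A$. Then $h(a_1-a_2)>0$, so $a_1=a_2$ and $x\in A+L$, a contradiction.

(iii) If $A+L=G$, then $A\oplus L=G$ by (i). So there is $x\notin A+L$, and (ii) gives $g\notin A-A+L$. The $2n$ points of $A$ and $A+g$ lie in distinct cosets of $L$.
\end{proof}

\section{Counting sets with a weak complement}

Given a graph on a finite set $B$ and a subset $A\subset B$, let $d_A(x)$ be the number of points of $A$ that are equal or adjacent to $x$. For a weight $\omega:B\to(0,\infty)$ we write $\omega(U)=\sum_{x\in U}\omega(x)$.

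\begin{lemma}\label{lement}
Let $\alpha\geq0$ and $0\leq\gamma\leq\frac12$. Let $\F$ be a nonempty family of independent $n$-element sets in a graph on $B$, and suppose that every $A\in\F$ satisfies
$$
\omega(\{d_A=0\})\leq\alpha\,\omega(B),\qquad \omega(\{d_A\geq2\})\geq\gamma\,\omega(B).
$$
Then
$$
|\F|\cdot\min_{A\in\F}\prod_{a\in A}\omega(a)\leq\Big(\frac{\omega(B)}n\Big)^n\exp\Big(-\frac{\gamma(n-1)}2+3\sqrt\alpha\,n\Big).
$$
\end{lemma}

\begin{proof}
Choose $A\in\F$ uniformly at random and list its points $a_1,\dots,a_n$ in a uniformly random order. The list has entropy $\log(n!\,|\F|)$. Let $U_j$ be the set of points neither equal nor adjacent to any of $a_1,\dots,a_j$. Since $A$ is independent, $a_{j+1}\in U_j$.

By Jensen's inequality, a random variable $z$ with values in a set $U$ has entropy at most $\log\omega(U)-\E\log\omega(z)$. The chain rule for entropy and the concavity of the logarithm therefore give
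\begin{equation}\label{eqchain}
\log(n!\,|\F|)+\E\sum_{a\in A}\log\omega(a)\leq\sum_{j=0}^{n-1}\log\E\,\omega(U_j).
\end{equation}

Put $s_j=1-j/n$. Given $A$, a point $x$ belongs to $U_j$ exactly when $d_A(x)$ specified points of $A$ all come after position $j$. This has probability at most $s_j^{d_A(x)}$. Hence
$$
\frac{\E\,\omega(U_j)}{\omega(B)}\leq\alpha+s_j-\gamma s_j(1-s_j)\leq s_j\,e^{-\gamma(1-s_j)}\Big(1+\frac{2\alpha}{s_j}\Big),
$$
where we used $1-\gamma(1-s_j)\geq\frac12$. Now $\prod_js_j=n!/n^n$ and $\sum_j(1-s_j)=(n-1)/2$. Also, since $\log(1+t)\leq\sqrt t$,
$$
\sum_{j=0}^{n-1}\log\Big(1+\frac{2\alpha}{s_j}\Big)\leq\sum_{i=1}^n\sqrt{\frac{2\alpha n}i}\leq3\sqrt\alpha\,n .
$$
Substituting in \eqref{eqchain} proves the lemma.
\end{proof}

The lemma needs one graph for the whole family. For sets of positive density, boundedly many differences sampled from the weak complement are enough to define such a graph.

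\begin{proposition}\label{propsample}
Let $W\geq1$ and $0<\sigma_0\leq\sigma\leq1$, and let $n$ be sufficiently large in terms of $W$ and $\sigma_0$. Let $B\subset G$ be finite with $|B+B-B|\leq Wn$, and put $K=|B|/n$. Each of the following families of $n$-element sets $A\subset B$ has at most $e^{-\sigma n/8}K^n$ members.

\vspace{0.2cm}

(i) The sets for which there are a weak complement $h$ and a point $y$ with $0<h(y)\leq\frac12$ and $|(A+y)\cap B|\geq\sigma|B|$.

\vspace{0.2cm}

(ii) For a fixed $Q\subset B$ with $|Q|\geq\sigma|B|$, the sets that have a weak complement and satisfy $|A\cap Q|\leq\sigma n/4$.
\end{proposition}

\begin{proof}
Put $\alpha=(\sigma_0/100)^2$ and fix an integer $m$ with $e^{-m/(2W)}\leq\alpha$. Let $h$ be a weak complement of $A\subset B$. Summing \eqref{eqweak} over $x\in B+B-B$ gives
$$
n\sum_{z\in B-B}h(z)\leq|B+B-B|\leq Wn .
$$
Sample $y_1,\dots,y_m$ independently from $B-B$, with probabilities proportional to $h$. A subset of $B-B$ on which $h$ has total mass at least $\frac12$ is missed by all the samples with probability at most $(1-\frac1{2W})^m\leq\alpha$.

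(i) For $x\in B$, put $S_x=(x-A)\setminus\{y\}$. By \eqref{eqweak}, $h$ has mass at least $\frac12$ on $S_x$. So we can fix a sample which meets $S_x$ for all but at most $\alpha|B|$ points $x\in B$. Join two distinct points of $B$ if their difference is one of $\pm y,\pm y_1,\dots,\pm y_m$. Since $h$ is positive at these differences, $A$ is independent by Lemma \ref{lemL}(i).

If the sample meets $S_x$, then $d_A(x)\geq1$. If in addition $x\in A+y$, then $d_A(x)\geq2$. Thus $A$ satisfies the hypotheses of Lemma \ref{lement} with $\omega=1$ and $\gamma=\sigma/2$. The graph is determined by $m+1$ points of $B-B$, so there are at most $(Wn)^{m+1}$ possible graphs. The family therefore has at most
$$
(Wn)^{m+1}K^n\exp\big(-\sigma(n-1)/4+0.03\,\sigma n\big)
$$
members. This is at most $e^{-\sigma n/8}K^n$ for large $n$.

(ii) Use $S_x=x-A$ and the differences $\pm y_1,\dots,\pm y_m$. Let $\omega=\frac12$ on $Q$ and $\omega=1$ elsewhere. Then $\frac12|B|\leq\omega(B)\leq(1-\sigma/2)|B|$ and $\prod_{a\in A}\omega(a)\geq2^{-\sigma n/4}$. Apply Lemma \ref{lement} with $\gamma=0$ and with $2\alpha$ in place of $\alpha$. The family has at most
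$$
(Wn)^m\,2^{\sigma n/4}K^n\exp\big(-\sigma n/2+0.05\,\sigma n\big)
$$
members, which again suffices.
\end{proof}

\noindent{\it Proof of Theorem \ref{thG}(ii).} By Lemmas \ref{lemweak} and \ref{lemL}, an exceptional set has a weak complement $h$ with $0<h(y)\leq\frac12$ for some $y$. Apply Proposition \ref{propsample}(i) with $B=G$, $W=K_1$, $\sigma_0=1/K_1$ and $\sigma=1/K$.\qed

\section{Spectral sets and tiles on $\bz$ and on finite groups}

We treat two cases together. Either $G=\bz$, $d=1$ and $B=\{0,\dots,D-1\}$, or $G$ is a finite abelian group with $d$ generators and $B=G$. In both cases $K=|B|/n$. All $O(\cdot)$ and $o(\cdot)$ terms depend only on $n$ and $d$.

For a character $\chi$, put $\widehat A(\chi)=\sum_{a\in A}\chi(a)$. If $\chi$ has finite order $s$, its {\it class} is the set of the $\varphi(s)$ generators of the group $\langle\chi\rangle$. The values of $\widehat A$ on a class are Galois conjugates, so if one vanishes they all do. We call a finite union of classes a {\it closed set}.

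\begin{lemma}\label{lemclosed}
There are at most $(2b^2)^{d+1}$ classes with at most $b$ elements. There are at most $e^{o(n)}$ closed sets with at most $800n$ elements.
\end{lemma}

\begin{proof}
There are at most $s^d$ characters of order $s$, and $\varphi(s)\geq\sqrt{s/2}$. This gives the first statement. For the second, take $b=n^{1/(4d+4)}$. There are $2^{O(\sqrt n)}$ ways to choose the classes of size at most $b$. A closed set of the given size contains at most $800n/b$ other classes, and there are $n^{O(1)}$ choices for each of them.
\end{proof}

\begin{lemma}\label{lemzeros}
Let $Y$ be a closed set with $b\geq1$ elements, and put $k=\lfloor n/2\rfloor$. At most $(2eK)^n(n/b)^k$ sets $A\subset B$ with $n$ elements satisfy $\widehat A=0$ on $Y$.
\end{lemma}

\begin{proof}
We may assume that there is such a set. Put $v_x=(\chi(x))_{\chi\in Y}\in\bc^Y$. We first find finitely many sets $E_j\subset G$ of size $b$ and weights $\lambda_j>0$ such that each family $\{v_x\}_{x\in E_j}$ is linearly independent and
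\begin{equation}\label{eqcover}
1_B\leq\sum_j\lambda_j1_{E_j},\qquad b\sum_j\lambda_j\leq2|B| .
\end{equation}
If $G=\bz$, the polynomial $\sum_{a\in A}z^a$ has at least $b$ roots, so $b<D$. Cover $B$ by $\lceil D/b\rceil$ blocks of $b$ consecutive integers, each with weight $1$. Independence follows from the Vandermonde determinant. If $G$ is finite, the vectors $v_x$ span $\bc^Y$, so $\{v_x\}_{x\in E}$ is a basis for some $E\subset G$. The same is true for every translate of $E$, since translation acts by an invertible diagonal matrix. Take the $|G|$ translates $E+g$, each with weight $1/b$.

The vectors $v_x$, $x\in\bigcup_jE_j$, generate a free abelian group of finite rank. On its dual torus, with Haar probability measure, define $f_j(\theta)=\sum_{x\in E_j}\theta(v_x)$. The integral of $|f_j|^{2k}$ counts the solutions in $E_j$ of
$$
v_{x_1}+\dots+v_{x_k}=v_{y_1}+\dots+v_{y_k}.
$$
By independence, the $y_i$ are a rearrangement of the $x_i$, so there are at most $k!\,b^k$ solutions. As $|f_j|\leq b$, we get $\|f_j\|_n^n\leq k!\,b^{n-k}$.

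By \eqref{eqcover} and Minkowski's inequality, the number of $(x_1,\dots,x_n)\in B^n$ with $\sum_iv_{x_i}=0$ is at most
$$
\int\Big(\sum_j\lambda_jf_j\Big)^n\leq\Big(\sum_j\lambda_j\Big)^nk!\,b^{n-k}\leq(2|B|)^n\,k!\,b^{-k}.
$$
Divide by $n!\geq(n/e)^n$ and use $k!\leq n^k$.
\end{proof}

\begin{proposition}\label{propmain}
Put $\gamma=\frac12$ if $G$ is finite. If $G=\bz$, assume $D\geq3n/2$ and put $\gamma=\frac13$. Then $B$ has at most $e^{-\gamma n/2+o(n)}K^n$ exceptional subsets with $n$ elements.
\end{proposition}

\begin{proof}
For each exceptional set $A$ choose a weak complement $h$, periodic if $G=\bz$. Write $h=\sum_{\chi\in X}c_\chi\chi$, where $X$ is a finite set of characters of finite order and all $c_\chi\neq0$. Condition \eqref{eqweak} says precisely that the trivial character has coefficient $1/n$ and that $\widehat A$ vanishes at the other characters in $X$. Let $Y(A)$ be the union of the classes of these other characters. Then $\widehat A=0$ on $Y(A)$. Moreover, $h$ is a weak complement of {\it every} $n$-element set whose Fourier transform vanishes on $Y(A)$.

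\medskip

We first count the sets with $|Y(A)|>400n$. Such a $Y(A)$ contains either a single class with more than $400n$ elements, or a closed set with between $400n$ and $800n$ elements. By Lemmas \ref{lemclosed} and \ref{lemzeros}, for large $n$ the number of these sets is at most
$$
(2eK)^n\Big(\sum_{b>400n}(2b^2)^{d+1}\Big(\frac nb\Big)^k+e^{o(n)}400^{-k}\Big)\leq e^{o(n)}\Big(\frac{2eK}{20}\Big)^n\leq\Big(\frac K3\Big)^n .
$$

\medskip

There remain $e^{o(n)}$ possibilities $Y$ for $Y(A)$. Fix one that occurs, and let $\F$ be the family of exceptional sets with $Y(A)=Y$. Let $h$ be the weak complement chosen for one member of $\F$. It is then a weak complement of all of them. By Lemma \ref{lemL}(iii), the subgroup $L=\{h=1\}$ has index at least $2n$. We claim that
\begin{equation}\label{eqgamma}
|B\setminus(A+L)|\geq\gamma|B|\qquad(A\in\F).
\end{equation}
This is clear for finite $G$. For $G=\bz$, write $L=N\bz$ with $N\geq2n$. If $D<N$, then $|B\cap(A+L)|=n\leq2D/3$. Otherwise write $D=mN+r$ with $m\geq1$ and $0\leq r<N$, and put $\rho=\min(r,n)$. Then
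$$
\frac{|B\cap(A+L)|}{D}\leq\frac{mn+\rho}{2mn+\rho}\leq\frac{m+1}{2m+1}\leq\frac23 ,
$$
which proves \eqref{eqgamma}.

Join distinct points $x,x'\in B$ when $h(x-x')>0$. Each $A\in\F$ is independent, $d_A\geq1$ everywhere by \eqref{eqweak}, and $d_A\geq2$ outside $A+L$ by Lemma \ref{lemL}(ii). Lemma \ref{lement}, with $\omega=1$ and $\alpha=0$, gives $|\F|\leq e^{-\gamma(n-1)/2}K^n$. Summing over $Y$ completes the proof.
\end{proof}

\noindent{\it Proof of Theorem \ref{thG}(i).} This follows from Proposition \ref{propmain}, since $e^{-1/4}<0.8$.\qed

\medskip

\noindent{\it Proof of Theorem \ref{thZ}.} By Theorem \ref{thknown}(iii) we may assume $D\geq3n/2$. Write $K=q+f$ with $q\geq1$ an integer and $0\leq f<1$. The function $t\mapsto(1+t)^f/(1+ft)$ is nonincreasing for $t\geq0$. Hence
$$
\frac{\mathcal R(n,D)^{1/n}}K=\frac{(1+1/q)^f}{1+f/q}\geq\frac{2^f}{1+f}\geq\frac{e\log2}2>0.942 .
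$$
Since $e^{-1/6}/0.942<0.899$, the theorem follows from Proposition \ref{propmain}.\qed

\medskip

\noindent{\it Proof of Corollary \ref{corZ}.} There are at most $1.1^D$ subsets with fewer than $D/100$ elements. Applying Theorem \ref{thZ} to the other sizes, we see that it suffices to prove the formula for $\sum_n\mathcal R(n,D)$.

If $n\leq D/4$ or $n\geq D/2$, then $\mathcal R(n,D)\leq(D/n)^n\leq2^{D/2}$, which is exponentially smaller than $3^{D/3}$. In the remaining range the residue classes have sizes $2$ and $3$, or $3$ and $4$, and
\begin{align*}
\mathcal R(q+j,D)&=3^q(3/2)^r(8/9)^j&&(j\geq1),\\
\mathcal R(q-j,D)&=3^q(4/3)^r(64/81)^j&&(j\geq0).
\end{align*}
Extending both geometric series to infinity changes the sum by $O(e^{-cD}3^q)$. The total is $3^q$ times $8(3/2)^r+\frac{81}{17}(4/3)^r=C_r$.\qed

\section{Spectral sets and tiles on $\bz^d$}

In this section $B=B_R$, $V=|B|$ and $K=V/n\in[K_0,K_1]$. The constants $C$ and $K_0$ depend only on $d$, and $C$ may change from line to line. The radius $R$ is large in terms of $d$ and $K_1$.

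The saving for exceptional sets will be of order $n/K$ in the exponent, so we need a lower bound for lattice tiles which loses less than that. It comes from Kendall's computation \cite{Ken48} of the variance of the number of lattice points in a shifted ball.

\begin{lemma}\label{lemlower}
If $K_0$ is large enough, then $B$ contains at least
$$
K^n\exp\big(-CnK^{-1-1/d}-Cn/R\big)
$$
lattice tiles with $n$ elements.
\end{lemma}

\begin{proof}
Put $q=\lceil n^{1/d}\rceil$ and
$$
L_0=\{x\in\bz^d:x_1+qx_2+\dots+q^{d-1}x_d\equiv0\pmod n\}.
$$
This lattice has index $n$, and $\{0,\dots,q-1\}^d$ meets all its cosets. Thus $L_0+[0,q]^d=\br^d$. For a nonzero $\xi$ in the dual lattice $L_0^*$, the hyperplanes $\langle\xi,x\rangle\in\bz$ contain $L_0$ and are $1/|\xi|$ apart. It follows that $|\xi|\geq1/(2\sqrt d\,q)$, and a packing estimate gives
$$
\sum_{\xi\in L_0^*\setminus\{0\}}|\xi|^{-d-1}\leq Cn^{(d+1)/d}.
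$$

Let $\mathcal B\subset\br^d$ be the ball of radius $R-\sqrt d$ about the origin, and let $w(x)=|(x+L_0)\cap\mathcal B|$ for $x\in\br^d/L_0$. The mean of $w$ is $\kappa=\operatorname{vol}(\mathcal B)/n=K(1+O(1/R))$. The lattice $L_0$ has a fundamental domain of diameter at most $\sqrt d\,q\leq CRK^{-1/d}$, so $w\geq\kappa/2$ everywhere when $K_0$ is large. By Parseval's identity and the standard bound $|\widehat{1_{\mathcal B}}(\xi)|^2\leq CR^{d-1}|\xi|^{-d-1}$, the variance of $w$ is
$$
\frac1{n^2}\sum_{\xi\in L_0^*\setminus\{0\}}|\widehat{1_{\mathcal B}}(\xi)|^2\leq CR^{d-1}n^{-(d-1)/d}\leq CK^{1-1/d}.
$$
Since $\log u\geq(u-1)-(u-1)^2$ for $u\geq\frac12$, the mean of $\log w$ is at least $\log\kappa-CK^{-1-1/d}$.

If $x\in\bz^d$ and $x'\in x+[0,1)^d$, then $|(x+L_0)\cap B|\geq w(x')$. The number of ways to choose a point of $B$ in each coset of $L_0$ is therefore at least $\exp\int_{\br^d/L_0}\log w$. As $\br^d/L_0$ has volume $n$, the lemma follows.
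\end{proof}

Fix the constants
$$
t=(16\cdot5^d)^{-2},\qquad \varepsilon=\frac{t^d}{48d},
$$
and put $B'=B_{(1-\varepsilon)R}$. Unlike in Section 4, the set $A+L$ may now cover most of $B$ without being the whole group, for instance when $L$ has rank less than $d$. Then few points have two neighbors in $A$. We use the curvature of the ball to show that the cosets of $L$ must instead meet $B$ unevenly.

\begin{lemma}\label{lemuneven}
Let $K_0$ be large enough. Consider the $n$-element sets $A\subset B$ having a weak complement $h$ for which $L=\{h=1\}$ satisfies $B'\subset A+L\neq\bz^d$. There are at most $e^{-t^dn/20}K^n$ such sets.
\end{lemma}

\begin{proof}
Fix such $A$ and $h$. The sums of a point of $A$ and a point of $L\cap B_{3R}$ are distinct and lie in $B_{4R}$, so
\begin{equation}\label{eqfew}
|L\cap B_{3R}|\leq|B_{4R}|/n\leq5^dK .
\end{equation}
Since $n$ cosets cover $B'$, one of them has at least $K/2$ points in $B$. Hence $L$ contains a vector $v\neq0$ with $|v|\leq CRK^{-1/d}\leq tR$.

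\medskip

Next we find a part of $B'$ that is far from $L$. Choose a point outside $A+L$ at distance $1$ from $A+L$, and translate it by an element of $L$ into $B_{R+1}$. By Lemma \ref{lemL}(ii), subtracting a suitable point of $A$ gives $g\notin A-A+L$ with $|g|\leq2R+1$. Now $A-A+L$ contains $B'-B'+L$, and $B'-B'$ contains every integer vector of length at most $2(1-\varepsilon)R-\sqrt d$. So $\dist(g,L)>2(1-\varepsilon)R-\sqrt d$, and the point $x_0=g/2$ satisfies
$$
|x_0|\leq R+\tfrac12,\qquad\dist(x_0,L)\geq(1-3\varepsilon)R .
$$
Let $U$ be the set of integer points within distance $tR$ of $(1-2t)x_0$. Then $U\subset B'$, $|U|\geq t^dV/2$, and $\dist(x,L)\geq(1-5t)R$ for all $x\in U$.

\medskip

Let $x\in U$, and split $x+L$ into progressions with step $v$. All their points have norm at least $(1-5t)R$, so the lines carrying them are at distance at least $(1-6t)R$ from the origin. Such a line meets the ball of radius $R$ in a chord of length at most $7\sqrt t\,R$. Therefore each progression has at most $8\sqrt t\,R/|v|$ points in $B$. On the other hand, a progression that meets $B$ has at least $R/|v|$ points in $B_{2R}$. With \eqref{eqfew} we obtain
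$$
|(x+L)\cap B|\leq8\sqrt t\,|(x+L)\cap B_{2R}|\leq8\sqrt t\,5^dK=K/2 .
$$
Consequently at least $|U|/(K/2)\geq t^dn$ cosets of $L$ meet $B'$ and have at most $K/2$ points in $B$.

\medskip

We now count the sets $A$ that give the same partition of $B$ into cosets. Suppose that $n-j$ parts meet $B'$, with sizes $w_1,\dots,w_{n-j}$, and that the other parts contain $\lambda K$ points in total. Then $\lambda\leq(V-|B'|)/K\leq2d\varepsilon n$. Each of our sets has one point in each of the first $n-j$ parts and $j$ points in the others.

We have $\log u\leq u-1$ for $u>0$, and $\log u\leq u-1-\frac16$ for $0<u\leq\frac12$. Also $\sum_i(w_i/K-1)=j-\lambda$. So the number of sets is at most
$$
\frac{(\lambda K)^j}{j!}\prod_iw_i\leq K^n\,\frac{\lambda^j}{j!}\,e^{\,j-\lambda-t^dn/6}\leq K^ne^{(e-1)\lambda-t^dn/6}\leq K^ne^{-t^dn/12}.
$$
The partition is determined by $L\cap B_{2R}$. By \eqref{eqfew} there are at most $V^{CK_1}$ possibilities for this set, and the lemma follows for large $R$.
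\end{proof}

\noindent{\it Proof of Theorem \ref{thZd}.} Divide $\br^d$ into cubes of side $\varepsilon R/(2\sqrt d)$. Let $\mathcal Q$ consist of the sets of integer points of those cubes that lie in the ball of radius $R$. Then $|\mathcal Q|\leq C$, and there is $\sigma=\sigma(d)\in(0,1)$ with $|Q|\geq\sigma V$ for all $Q\in\mathcal Q$. We also have $|B+B-B|\leq4^dK_1n$, so Proposition \ref{propsample} applies with $W=4^dK_1$ and $\sigma_0=\sigma/(4K_1)$.

Let $A\subset B$ be exceptional, let $h$ be a weak complement of $A$, and put $L=\{h=1\}$. By Lemma \ref{lemL}(iii), $A+L\neq\bz^d$. There are three cases.

\medskip

{\it Case 1: $B'\subset A+L$.} By Lemma \ref{lemuneven}, there are at most $e^{-t^dn/20}K^n$ such sets.

\medskip

{\it Case 2: $|A\cap Q|\leq\sigma n/4$ for some $Q\in\mathcal Q$.} By Proposition \ref{propsample}(ii), there are at most $Ce^{-\sigma n/8}K^n$ such sets.

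\medskip

{\it Case 3: neither of these holds.} Take $x\in B'\setminus(A+L)$. By Lemma \ref{lemL}(ii) there is $a\in A$ such that $y=x-a$ satisfies $0<h(y)\leq\frac12$, and clearly $|y|\leq(2-\varepsilon)R$. Every $z$ within distance $\varepsilon R/2$ of $-y/2$ has $|z|\leq R$ and $|z+y|\leq R$. So the cube containing $-y/2$ gives a set $Q\in\mathcal Q$ with $Q+y\subset B$. Hence
$$
|(A+y)\cap B|\geq|A\cap Q|\geq\frac{\sigma n}4=\frac{\sigma}{4K}\,V .
$$
By Proposition \ref{propsample}(i), there are at most $e^{-\sigma n/(32K)}K^n$ such sets.

\medskip

Adding the three bounds, we find $c=c(d)>0$ such that, for large $R$, there are at most $e^{-3cn/K}K^n$ exceptional sets. Increase $K_0$ so that $CK_0^{-1/d}\leq c$, where $C$ is the constant in Lemma \ref{lemlower}, and take $R\geq CK_1/c$. That lemma then gives at least $e^{-2cn/K}K^n$ lattice tiles, which proves the theorem.\qed

\end{document}
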